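\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\colim}{\mathsf{colim}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\newcommand{\kO}{\mathcal O}
\newcommand{\kA}{\mathcal A}
\newcommand{\kHom}{\mathcal Hom}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
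\newcommand{\sS}{\mathsf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}

\begin{document}
\title[Categorical resolutions from alterations]{Categorical resolutions from alterations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separated scheme of finite type over $\ZZ$, or over an arbitrary field, has a nilpotent thickening which admits a categorical resolution of singularities. The resolution is linear over the thickening and is glued from derived categories of regular schemes proper over it. A resolution of this kind exists for the scheme itself exactly when an explicit torsion class in $G$-theory vanishes. In particular, no thickening is needed for arithmetic threefolds. We also show that over a perfect field every singularity, multiplied by an affine line, occurs on a projective scheme whose perfect complexes embed into the derived category of a finite dimensional algebra of finite global dimension.
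\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Auslander \cite{Au} realizes every Artin algebra as a corner of an Artin algebra of finite global dimension. Burban and Drozd \cite{BD} found a geometric counterpart. On a curve $X$ with nodes and cusps they constructed a sheaf of orders of global dimension two whose derived category contains $\Perf(X)$. For a rational projective curve they identified this category with the derived category of a finite dimensional algebra. Kuznetsov and Lunts \cite{KL} then constructed a \emph{categorical resolution} of every separated scheme of finite type over a field of characteristic zero, following a sequence of blow-ups provided by Hironaka's theorem. This article concerns schemes for which no such sequence is available, above all schemes over $\ZZ$. We replace it by de Jong's alterations, a possibility raised by Efimov in the introduction of \cite{E1}.

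By a categorical resolution of $X$ we mean a $\Perf(X)$-linear category $\sC$ with a linear fully faithful functor $\Perf(X)\to\sC$, such that $\sC$ is glued from the categories $\Perf(Y_i)$ of finitely many \emph{regular} schemes $Y_i$ \emph{proper over} $X$ (Definition \ref{D:res}). Let $X$ be separated and of finite type over a field, over $\ZZ$, or over any excellent scheme of dimension at most two. Our main result, Theorem \ref{T:main}, says that for some $N\ge1$ the thickening
$$
X\times\Spec\bigl(\ZZ[\varepsilon]/\varepsilon^N\bigr)
$$
has a categorical resolution. Moreover, its bounded derived category is a localization of this resolution. There is no restriction on the dimension, the singularities or the residue characteristics. For example, for every polynomial $f$ there is an $N$ such that $\ZZ[x_1,\dots,x_n]/(f^N)$ is a corner of a regular dg algebra over this ring with finitely generated total cohomology.

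We also determine when $X$ itself has a resolution. This happens if and only if $[\kO_X]\in G_0(X)$ is a combination of direct images of perfect complexes on regular proper $X$-schemes. The criterion extends the existence theorem of Kuznetsov and Lunts to quasi-excellent schemes of characteristic zero and to arithmetic threefolds. We do \emph{not} prove that it holds for every $X$.

A variant of the argument extends the theorem of Burban and Drozd on rational curves to arbitrary singularities. If $X$ is projective over a perfect field, then $X\times\Aff^1$ has a projective compactification $W$ with a fully faithful functor $\Perf(W)\to D^b(\mathsf{mod}\text{-}\Gamma)$, where $\Gamma$ is a finite dimensional algebra of finite global dimension (Theorem \ref{T:algebra}).

The closest earlier work is Efimov's version of Wall's finiteness theorem \cite{E2}. Over a field, it decides from the class of the diagonal whether a homotopically finitely presented dg category is built from finitely many cells, and it presents such a category as a quotient of one with a full exceptional collection. We follow this strategy, but replace complexes of vector spaces by coherent complexes on $Y\times_XY$ under convolution, where $\pi\colon Y\to X$ is proper and $Y$ is regular. Such convolution categories were studied by Ben-Zvi, Nadler and Preygel \cite{BNP}. No ground field enters, and the cells become copies of $\Perf(Y)$. The main step is to prove that the monad $\pi^!\pi_*$ is finitely presented. For this we extend an argument of To\"en and Vaqui\'e \cite{TV} from proper algebras to algebras which are finite in each degree.

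Over perfect fields, a proof of resolution in large characteristic has recently been sketched in \cite{JS}, and a general statement is announced in \cite{Ti}. We use neither.

\medskip
\noindent\emph{Conventions}. Schemes are noetherian, separated and of finite Krull dimension. All functors are derived. We write $D(X)$ for the quasi-coherent derived category and $D^b(X)$ for the bounded coherent one, viewed as stable $\infty$-categories \cite{HA}. Small categories are stable and idempotent complete. A \emph{localization} is a Verdier quotient followed by idempotent completion. An \emph{$X$-linear} category is a module over $\Perf(X)$. Its morphism complexes $\kHom(a,b)\in D(X)$ are defined by $\Hom(P,\kHom(a,b))=\Hom(P\otimes a,b)$ for $P\in\Perf(X)$.

\section{The monad of an alteration}

In this section we translate our problem into a question about an algebra in a monoidal category. The monoidal structure will not be symmetric.

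\begin{definition}\label{D:bounded}
A small monoidal category $\sE$ with biexact tensor product is \emph{bounded} if it has a bounded t-structure and there is a $d\ge0$ such that
\begin{equation}\label{E:amp}
\sE^{[a,b]}\otimes\sE^{[a',b']}\subseteq\sE^{[a+a'-d,\;b+b'+d]}.
\end{equation}
Put $\sM=\Ind(\sE)$, with the induced tensor product and t-structure. An algebra $B$ in $\sM$ is \emph{locally finite} if it is bounded below and $\tau^{\le n}B\in\sE$ for all $n$. A $B$-bimodule is \emph{finite} if it is an iterated extension of finitely many bimodules $B\otimes K\otimes B$ with $K\in\sE$.
\end{definition}

Finite bimodules are compact. It is essential that direct summands are not allowed in their definition.

Let $\pi\colon Y\to X$ be proper with $Y$ regular, and let $Z=Y\times_XY$ be the derived fibre product. Integral transforms identify $D(Z)$ with the monoidal category of colimit preserving $X$-linear endofunctors of $D(Y)$, see \cite[Theorem 1.2]{BFN}. Let $\sE\subset D(Z)$ consist of the complexes with bounded coherent cohomology.

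\begin{lemma}\label{L:conv}
The category $\sE$ is a bounded monoidal subcategory of $D(Z)$, and its action preserves $\Perf(Y)$. The monoidal functor $\sM\to D(Z)$ restricts to a monoidal equivalence $\sM^+\simeq D^+(Z)$ between the subcategories of bounded below objects.
\end{lemma}

\begin{proof}
Put $d=\dim Y$. The convolution of $K$ and $K'$ is the direct image along $Z\times_YZ\to Z$ of a complex which is locally $K\otimes_{\kO_Y}K'$. Affine open subsets of $Y$ have global dimension at most $d$, and this map is proper with fibres of dimension at most $d$. This gives \eqref{E:amp} and shows that $D^+(Z)$ is closed under convolution. Coherence is preserved because almost perfect complexes are stable under pull-back, tensor product and proper direct image. The unit is the structure sheaf of the diagonal. A kernel in $\sE$ sends $\Perf(Y)$ to $D^b(Y)=\Perf(Y)$.

The last assertion is the usual comparison of ind-coherent and quasi-coherent complexes \cite[Proposition 1.2.4]{Ga}. Its proof does not depend on the characteristic: for $K\in\sE$ the functor $\Hom(K,-)$ commutes with filtered colimits in $D^{\ge n}(Z)$, and every object there is a filtered colimit of objects of $\sE^{\ge n}$.
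\end{proof}

The functor $\pi_*\colon\Perf(Y)\to D^b(X)$ extends to $\pi_*\colon D(Y)\to\Ind D^b(X)$. Its right adjoint $\pi^!$ preserves colimits and is $X$-linear. Thus
$$
B=\pi^!\pi_*
$$
is an algebra in $D(Z)$.

\begin{proposition}\label{P:monad}
The algebra $B$ lies in $D^+(Z)\simeq\sM^+$ and is locally finite. Suppose that $\kO_X$ belongs to the triangulated subcategory of $D^b(X)$ generated by $\pi_*\Perf(Y)$. Then $B$ is a finite $B$-bimodule, and $\Ind D^b(X)$ is equivalent to the category of $B$-modules in $D(Y)$.
\end{proposition}

\begin{proof}
On $(\Ind D^b(X))^+\simeq D^+(X)$ the functor $\pi^!$ is the twisted inverse image of Grothendieck duality. The first assertion is local, so let $X$ be affine, let $V\subseteq Y$ be affine open, and choose a closed immersion $V\subseteq\Aff^n_X$. For $G\in\Perf(Y)$ we have
$$
(\pi^!\pi_*G)|_V\cong\kHom_{\Aff^n_X}\bigl(\kO_V,(\pi_*G)[x_1,\dots,x_n]\bigr)[n].
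$$
By the projection formula, the kernel $B|_{Y\times_XV}$, regarded as a complex on $\Aff^n_Y$, is $\kHom(\kO_{Y\times_XV},\kO_{\Aff^n_Y})[n]$. The dual of an almost perfect complex is bounded below and has coherent cohomology. This proves the first assertion.

For $F\in D^b(X)$ extend the functor
$$
\kHom(F,-)\colon D^b(X)\longrightarrow D^+(X)\subset\Ind D^b(X)
$$
by colimits to an $X$-linear endofunctor $H_F$ of $\Ind D^b(X)$. The assignment $F\mapsto H_F$ is exact and contravariant. We have $H_{\kO_X}=\mathrm{id}$, and duality gives $H_{\pi_*G}=\pi_*(G^\vee\otimes\pi^!(-))$. Hence $F\mapsto\pi^!H_F\pi_*$ is an exact contravariant functor to $B$-bimodules. It sends $\kO_X$ to $B$ and $\pi_*G$ to $B\otimes\Delta_*G^\vee\otimes B$.

By assumption $\kO_X$ is an iterated extension of complexes $\pi_*G$. So $B$ is an iterated extension of bimodules $B\otimes K\otimes B$ with $K\in\sE$. All terms are bounded below, so this also holds in $\sM$. In the same way, the identity functor is an iterated extension of functors factoring through $\pi^!$. Therefore $\pi^!$ is conservative, and the last assertion follows from the Barr--Beck theorem.
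\end{proof}

\section{A finiteness property of smooth algebras}

In this section $\sE$ is any bounded monoidal category, and $B$ is a locally finite algebra in $\sM$ which is compact as a $B$-bimodule. We show that compactness of a $B$-module over an algebra of coefficients descends along filtered colimits.

A \emph{filtered object} is a sequence $\bV=(\cdots\to V_n\to V_{n+1}\to\cdots)$ in $\sM$; we call $n$ the weight. Filtered objects form a monoidal category under Day convolution. We use the following notation:
\begin{itemize}
\item $\bV(i)_n=V_{n+i}$, and $t\colon\bV\to\bV(1)$ is the canonical map;
\item $\gr_n\bV=\cone(V_{n-1}\to V_n)$;
\item $\bV_{\ge N}$ agrees with $\bV$ in weights $\ge N$ and is zero in lower weights;
\item $\underline V$ is the constant filtered object with value $V$.
\end{itemize}
If $V=\colim\bV$, then $\underline V=\colim_i\bV(i)$. The unit is $\underline\one_{\ge0}$, and the objects $\underline K_{\ge i}$ with $K\in\sE$ are compact generators.

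Choose $e\ge d$ with $B\in\sM^{\ge-e}$. By \eqref{E:amp}, the filtered objects satisfying
\begin{equation}\label{E:conn}
V_n\in\sM^{\le n-e}\quad\text{for all }n
\end{equation}
are closed under tensor product. Weightwise truncation is right adjoint to their inclusion, so it preserves non-unital algebras. Thus $(\tau^{\le n-e}B)_n$ is a non-unital filtered algebra. Let $\bB$ be obtained from it by adjoining a unit. All terms of $\bB$ lie in $\sE$, they vanish in negative weights, and
$$
B^+:=\colim\bB\cong\one\times B.
$$
Both factors are direct summands of the bimodule $B^+$. Hence compact $B$-modules are compact over $B^+$, and $B^+$ is a compact $B^+$-bimodule.

\begin{lemma}\label{L:rees}
For some $c\ge0$ the bimodule map $t^c\colon\bB\to\bB(c)$ factors through a compact $\bB$-bimodule.
\end{lemma}

\begin{proof}
Write $\bB$ as a filtered colimit of compact bimodules. Since $B^+$ is compact, one of the maps $\rho\colon\bP\to\bB$ so obtained induces a map $P=\colim\bP\to B^+$ with a section $\sigma$.

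Consider the property that $\gr_n\bV\in\sM^{\ge n-c_0}$ for all $n$ and some constant $c_0$. It holds for $\bB$. Since $\gr$ is monoidal, \eqref{E:amp} shows that it holds for $\bB\otimes\underline K_{\ge i}\otimes\bB$ with $K\in\sE$. It is stable under shifts, cones and summands, so it holds for $\bP$. Consequently there is a $c_1$, independent of $c$, such that both bimodules
$$
\mathbf Q=\cone\bigl(\bP(c)\to\underline P\bigr)\quad\text{and}\quad\mathbf Q=\cone\bigl(\bB(c)\to\underline{B^+}\bigr)
$$
satisfy $Q_n\in\sM^{\ge n+c-c_1}$.

On the other hand, $\bB^{\otimes r}$ is the sum of the unit and an object satisfying \eqref{E:conn}. So $(\bB^{\otimes r})_n\in\sM^{\le n+c_2}$ with $c_2$ independent of $r$ and $n$. For $c>c_1+c_2$ all spaces $\Map(\bB^{\otimes r},\mathbf Q)$ are contractible. By the bar resolution, so is the space of bimodule maps $\bB\to\mathbf Q$.

The first choice of $\mathbf Q$ shows that $\bB\to\underline{B^+}\xrightarrow{\sigma}\underline P$ lifts to $\bP(c)$. The composite of this lift with $\rho(c)$ lifts the canonical map $\bB\to\underline{B^+}$ to $\bB(c)$. By the second choice of $\mathbf Q$ such a lift is unique up to homotopy, so it is $t^c$.
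\end{proof}

Let $A$ be another algebra in $\sM$. By a filtered $(\bB,A)$-bimodule we mean a bimodule over $\bB$ and $\underline A_{\ge0}$. Tensoring the factorization of Lemma \ref{L:rees} with $\bV$ over $\bB$ gives the following.

\begin{corollary}\label{C:rees}
Let $\bV$ be a filtered $(\bB,A)$-bimodule which is compact as a filtered right $A$-module. Then $t^c\colon\bV\to\bV(c)$ factors through a compact filtered $(\bB,A)$-bimodule. The constant $c$ depends neither on $A$ nor on $\bV$.
\end{corollary}

The uniformity of $c$ is what makes the next proof work.

\begin{proposition}\label{P:finite}
Let $A_\infty=\colim A_j$ be a filtered colimit of algebras with initial term $A_0$. Let $M$ be a compact $(B,A_0)$-bimodule. If $M\otimes_{A_0}A_\infty$ is a compact right $A_\infty$-module, then $M\otimes_{A_0}A_j$ is a compact right $A_j$-module for some $j$.
\end{proposition}

\begin{proof}
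The colimit functor from filtered $(\bB,A_0)$-bimodules to $(B^+,A_0)$-bimodules is the quotient by the cones of $t$ on compact objects. By the Neeman--Thomason theorem \cite{N1}, $M\oplus M[1]$ lifts to a compact object. Replacing $M$ by this sum, we may assume that $M=\colim\bM$ with $\bM$ compact. Each $M_n$ is compact over $A_0$, and $M_n=0$ for $n\ll0$, since this holds for the compact generators. We keep the same notation after extending coefficients. Note that $\bM_{\ge N}$ is again a bimodule, because $\bB$ vanishes in negative weights.

\smallskip
\noindent\emph{Step 1}. Work over $A_\infty$. Then $\underline M_{\ge0}$ is a compact filtered right module. By Corollary \ref{C:rees}, the map $\underline M_{\ge0}\to\underline M$ factors through a compact bimodule, hence through $\bM(c')$ for some $c'$. Put $N=c+c'+1$. Twisting by $-N$ and restricting to $\bM_{\ge N}$, we find that
\begin{equation}\label{E:null}
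\bM_{\ge N}\longrightarrow\cone\bigl(\bM(-c-1)\to\underline M\bigr)
\end{equation}
is zero over $A_\infty$.

\smallskip
\noindent\emph{Step 2}. Work over $A_0$. The cone of $\bM_{\ge N}\to\bM$ has finitely many non-zero terms, all compact over $A_0$. So Corollary \ref{C:rees} applies to it. Modulo compact bimodules this cone is isomorphic to $\bM_{\ge N}[1]$. Hence $t^c\colon\bM_{\ge N}(-c)\to\bM_{\ge N}$ factors through a compact bimodule $\mathbf K$.

The restriction of \eqref{E:null} to $\mathbf K$ vanishes over $A_\infty$, and therefore over some $A_j$. Over this $A_j$, after twisting by $c$, the canonical map $\bM_{\ge N}\to\underline M$ lifts to a map
$$
\lambda\colon\bM_{\ge N}\longrightarrow\bM(-1).
$$

\noindent\emph{Step 3}. Work over $A_j$. The map $t\lambda$ defines an endomorphism of $\bM_{\ge N}$ which induces the identity of $M$. Let $p\colon M\to Q=\cone(M_N\to M)$ be the projection. Then $t\lambda$ induces an endomorphism $\eta$ of $Q$ with $\eta p=p$. For $n>N$ the corresponding endomorphism of $\cone(M_N\to M_n)$ factors through $\cone(M_N\to M_{n-1})$. Thus every map from a compact $A_j$-module to $Q$ is killed by a power of $\eta$. It follows that $1-\eta$ is invertible, so $p=0$. Hence $M$ is a direct summand of the compact module $M_N$.
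\end{proof}

\section{Cell algebras and gluing}

We keep a bounded monoidal category $\sE$. The aim of this section is to present modules over $B$ as a localization of a category glued from copies of $\sE$.

\subsection{Finite cell structures}
Let $T(K)$ be the free algebra on $K\in\sE$. For a map $K\to A$ to an algebra, we say that the pushout $A\sqcup_{T(K)}\one$ along the augmentation is obtained by \emph{attaching a cell}. A \emph{cell algebra} is obtained from $\one$ by attaching finitely many cells.

\begin{lemma}\label{L:cells}
Cell algebras are closed under finite colimits. Every algebra in $\sM$ is a filtered colimit of cell algebras.
\end{lemma}

\begin{proof}
Closure under coproducts is clear. For pushouts it suffices to show that the fold map $A\sqcup A\to A$ of a cell algebra is a finite sequence of cell attachments. Let $A=A_0\sqcup_{T(K)}\one$. The map $A\sqcup A\to A\sqcup_{A_0}A$ is a pushout of the fold map of $A_0$. The map $A\sqcup_{A_0}A\to A$ is a pushout of $T(K[1])\to\one$. So the claim follows by induction. Finally, cell algebras are compact and include the generators $T(K)=\one\sqcup_{T(K[-1])}\one$.
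\end{proof}

\begin{theorem}\label{T:cell}
Let $B$ be a locally finite algebra in $\sM$ which is finite as a $B$-bimodule. Then $B$ is a cell algebra.
\end{theorem}

\begin{proof}
We use that algebra maps $B\to D$ are the same as $(B,D)$-bimodule structures on the right $D$-module $D$, see \cite[Section 4.7.1]{HA}.

\smallskip
\noindent\emph{Step 1: $B$ is a retract of a cell algebra}. Write $B=\colim A_j$ as in Lemma \ref{L:cells}. The bimodule $B$ is built by finitely many attaching maps with sources in $\sE$. These descend to some $A_j$. So there is a compact $(B,A_j)$-bimodule $M$ with $M\otimes_{A_j}B\cong B$. By Proposition \ref{P:finite}, after increasing $j$ we may assume that $M$ is compact over $A_j$.

Increasing $j$ again, we lift the unit of $B$ to a right module map $A_j\to M$. Its cone is compact and vanishes over $B$, hence at a finite stage. Thus we may assume $M\cong A_j$. The left action now gives an algebra map $s\colon B\to A:=A_j$. Its composite with the canonical map $r\colon A\to B$ is the identity.

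\smallskip
\noindent\emph{Step 2: the mapping torus}. Here we use Mather's trick \cite{Ma}. The coequalizer $A'$ of $\mathrm{id}_A$ and $sr$ is a cell algebra. It is also the coequalizer of $\mathrm{id}_B$ and $rs\simeq\mathrm{id}_B$. Indeed, a map from either coequalizer to $D$ consists of maps $x\colon A\to D$ and $y\colon B\to D$ with homotopies $xs\simeq y$ and $yr\simeq x$.

Hence the extensions of a given $f\colon B\to D$ to $A'$ form the loop space of $\Map(B,D)$ at $f$. This is the space of automorphisms of the $(B,D)$-bimodule $D$ trivialized on the underlying right module. Equivalently, it is the fibre of the map of bimodule mapping spaces
$$
\Map_{B\text{-}B}(B,D)\longrightarrow\Map_{B\text{-}B}(B\otimes B,D)
$$
over the image of $f$. Subtracting $f$ identifies this fibre naturally with $\Map_{B\text{-}B}(Q,D)$, where $Q=\cone(B\otimes B\to B)$. Thus $A'$ is the tensor algebra $T_B(Q)$.

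\smallskip
\noindent\emph{Step 3: removing $Q$}. For a triangle of bimodules $B\otimes K\otimes B\to Q'\to Q''$ with $K\in\sE$, universal properties give
$$
T_B(Q'')\cong T_B(Q')\sqcup_{T(K)}\one.
$$
The bimodule $Q$ is finite. So finitely many cell attachments lead from $A'=T_B(Q)$ to $T_B(0)=B$.
\end{proof}

\subsection{From cells to gluings}
We recall the gluing of categories along a functor, compare \cite[Section 4]{KL}. Let $\Phi\colon\sS\to\sC$ be a functor of module categories over some monoidal category. The \emph{gluing} $\sC[\Phi]$ is the category of triples $(s,c,c\to\Phi s)$. It contains $\sC$ as the triples with $s=0$, and $\sS$ through $\iota s=(s,\Phi s,\mathrm{id})$. These subcategories form a semi-orthogonal decomposition, with
\begin{equation}\label{E:glue}
\Hom(c,\iota s)=0,\qquad\Hom(\iota s,c)=\Hom(\Phi s,c).
\end{equation}
A linear functor $\sC[\Phi]\to\sD$ amounts to linear functors $F\colon\sC\to\sD$ and $G\colon\sS\to\sD$ with a transformation $G\to F\Phi$. Equivalently, $\sC[\Phi]$ is the pushout of $\sS\to\sS[\mathrm{id}]$ along $\Phi$. A category obtained from zero by finitely many gluings is said to be \emph{glued from} the categories $\sS$ involved.

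For an algebra $A$ in $\sM$, let $\Perf(A)$ be the category of compact left $A$-modules. It is a right $\sE$-module. Linear functors $\Perf(A)\to\sD$ correspond to objects of $\sD$ with a right $A$-action in $\Ind\sD$, see \cite[Theorem 4.8.4.1]{HA}.

\begin{proposition}\label{P:glue}
For a cell algebra $A$ there is a right $\sE$-module $\sC$, glued from copies of $\sE$, and a linear localization $q\colon\sC\to\Perf(A)$. The free module $A$ lies in the image of $q$, and the kernel is generated by one object as a thick submodule.
\end{proposition}

\begin{proof}
For $A=\one$ take $\sC=\sE$. Suppose that $q$ is constructed for $A$, with $q(E_0)=A$, and let $A'$ be obtained by attaching a cell along $K\to A$. Let $\gamma\colon A\otimes K\to A$ be the corresponding module map. Since $q$ is a localization, $\gamma$ is isomorphic to the image of a map $E_1\to E_0$. Let $E_2$ be the fibre of that map, and glue $\sE$ to $\sC$ along $E_2\otimes-$. In the resulting category $\sC'$ we have maps $\iota\one\to E_2\to E_1$. Let $\sC''$ be the localization of $\sC'$ by the thick submodule generated by $\ker(q)$ and $\cone(\iota\one\to E_1)$.

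A linear functor $\sC''\to\sD$ consists of a linear functor $F\colon\Perf(A)\to\sD$ and a section of $Fq(E_2)\to Fq(E_1)$. Such a section is the same as a null-homotopy of $F(\gamma)$. So the functor amounts to an object $D\in\sD$ with a right $A$-action and a null-homotopy of $D\otimes K\to D$. This is exactly a right $A'$-action. Therefore $\sC''\simeq\Perf(A')$, and $E_0$ is sent to $A'$.
\end{proof}

\section{Resolutions of schemes and of their thickenings}

\subsection{A criterion}

\begin{definition}\label{D:res}
A \emph{categorical resolution} of a scheme $X$ is an $X$-linear category $\sC$ with an object $E$ such that:
\begin{enumerate}
\item $\sC$ is glued along $X$-linear functors from categories $\Perf(Y_i)$, where the $Y_i$ are regular and proper over $X$;
\item the unit $\kO_X\to\kHom(E,E)$ is an isomorphism.
\end{enumerate}
\end{definition}

The second condition says that $P\mapsto P\otimes E$ is a fully faithful functor $\Perf(X)\to\sC$.

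Let $\sR(X)\subseteq D^b(X)$ be the triangulated subcategory generated, without adding direct summands, by the direct images of perfect complexes on regular proper $X$-schemes. Call an $X$-linear functor $\sC\to D(X)$ \emph{corepresentable} if it has the form $\kHom(a,-)$. By the Yoneda lemma, the corepresentable functors form a thick subcategory.

\begin{lemma}\label{L:corep}
Let $\sC$ satisfy the first condition of Definition \ref{D:res}. Then $\kHom(a,b)\in\sR(X)$ for all $a,b\in\sC$. An $X$-linear functor $\sC\to D(X)$ is corepresentable if its restrictions to all components $\Perf(Y_i)$ are.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E:glue} by induction on the number of components. For the second, write $\sC=\sC_0[\Phi]$ and let $H$ be the functor. By induction $H|_{\sC_0}$ is corepresentable. If $s$ corepresents $H\iota$, we get a map $\kHom(\iota s,-)\to H$. Its cone $H'$ vanishes on the image of $\iota$. By \eqref{E:glue}, $H'|_{\sC_0}$ is corepresented by some $a\in\sC_0$. The resulting map $\kHom(a,-)\to H'$ is an isomorphism on both parts of the decomposition. So $H'$ is corepresentable, and hence so is $H$.
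\end{proof}

\begin{theorem}\label{T:criterion}
A scheme $X$ has a categorical resolution if and only if $\kO_X\in\sR(X)$. In that case the resolution can be chosen so that
$$
\kHom(E,-)\colon\sC\longrightarrow D^b(X)
$$
is a localization whose kernel is generated by one object.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{L:corep}. Conversely, suppose that $\kO_X\in\sR(X)$. Only finitely many regular schemes are needed to build $\kO_X$. Let $\pi\colon Y\to X$ be their disjoint union, and define $\sE$ and $B$ as in Section 2. By Proposition \ref{P:monad} and Theorem \ref{T:cell}, $B$ is a cell algebra. Let $q\colon\sC_0\to\Perf(B)$ be given by Proposition \ref{P:glue}.

The functor $-\otimes_\sE\Perf(Y)$ from right $\sE$-modules to $X$-linear categories is left adjoint to $\Fun_X(\Perf(Y),-)$. It sends $\sE$ to $\Perf(Y)$, sends $\sE[\mathrm{id}]$ to $\Perf(Y)[\mathrm{id}]$, and preserves pushouts. Hence
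$$
\sC=\sC_0\otimes_\sE\Perf(Y)
$$
is glued from copies of $\Perf(Y)$. The functor $q$ is a pushout of $\sE\to0$. So it induces the localization of $\sC$ by the image of a functor from $\Perf(Y)$. Since $\Perf(Y)$ has a generator, the kernel is generated by one object.

The right action of $B$ on $\pi_*$ defines an $X$-linear functor $\Perf(B)\otimes_\sE\Perf(Y)\to D^b(X)$. The ind-completion of its source is the category of $B$-modules in $D(Y)$, by \cite[Theorem 4.8.4.6]{HA}. So this functor is an equivalence by Proposition \ref{P:monad}. We obtain an $X$-linear localization $F\colon\sC\to D^b(X)$.

The restriction of $F$ to any component is given by an object of $\Perf(B)$. It therefore lies in the thick subcategory generated by the functors $\pi_*\circ K$ with $K\in\sE$. If $p_1,p_2\colon Z\to Y$ are the projections, such a functor is
$$
G\longmapsto\pi_*p_{2*}(K\otimes p_1^*G)\cong\pi_*(p_{1*}K\otimes G).
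$$
It is corepresented by the perfect complex $(p_{1*}K)^\vee$. Lemma \ref{L:corep} gives $F\cong\kHom(E,-)$ for some $E\in\sC$.

The object $E$ is left orthogonal to $\ker(F)$. Hence for all $c\in\sC$ we have
$$
\Hom(FE,Fc)\cong\Hom(E,c)\cong\Hom(\kO_X,Fc).
$$
Every object of $D^b(X)$ is a summand of some $Fc$. So the unit $\kO_X\to FE=\kHom(E,E)$ is an isomorphism.
\end{proof}

\subsection{Existence of resolutions}
A \emph{regular alteration} of an integral scheme is a proper, surjective, generically finite morphism to it from a regular integral scheme. We say that $X$ \emph{has alterations} if every integral closed subscheme of $X$ has a regular alteration. By de Jong \cite[Theorem 4.1]{dJ1}, \cite[Corollary 5.15]{dJ2}, this holds if $X$ is of finite type over an excellent scheme of dimension at most two.

Let $R(X)\subseteq G_0(X)$ be the subgroup of classes of objects of $\sR(X)$. Neither group changes under a nilpotent thickening, by d\'evissage and because regular schemes are reduced.

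\begin{lemma}\label{L:torsion}
Suppose that $X$ has alterations.
\begin{enumerate}
\item An object of $D^b(X)$ lies in $\sR(X)$ if and only if its class lies in $R(X)$.
\item The group $G_0(X)/R(X)$ is torsion. It is $p$-primary if $X$ is of finite type over a field of characteristic $p>0$. It is zero if all the alterations can be chosen birational.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subseteq X$ be integral and closed, with a regular alteration $\pi\colon Y\to V$. The quotient of $D^b(V)$ by the complexes with smaller support is $D^b(k(V))$, and $\pi_*\kO_Y$ generates it up to summands. By noetherian induction, $\sR(X)$ generates $D^b(X)$ up to summands. Membership in such a dense triangulated subcategory is detected in the Grothendieck group, by Thomason's theorem \cite[Theorem 2.1]{Th}. This proves (1).

Modulo classes with smaller support, $[\pi_*\kO_Y]=\deg(\pi)[\kO_V]$. Noetherian induction gives the first and last assertions of (2). Over a field of characteristic $p$, Gabber's theorem \cite[Theorem 2.1]{IT} provides regular alterations of degree prime to any given prime $\ell\ne p$. So the quotient vanishes after localization at every such $\ell$.
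\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
Let $X$ be a scheme which has alterations, for instance a separated scheme of finite type over $\ZZ$ or over a field.
\begin{enumerate}
\item There is an $N\ge1$ such that $X\times\Spec(\ZZ[\varepsilon]/\varepsilon^N)$ has a categorical resolution. If $X$ is of finite type over a field of characteristic $p>0$, then $N$ can be taken to be a power of $p$.
\item The scheme $X$ itself has a categorical resolution if and only if $[\kO_X]$ vanishes in the torsion group $G_0(X)/R(X)$.
\end{enumerate}
In both cases the resolution can be chosen so that the bounded derived category of the resolved scheme is its localization by one object.
\end{theorem}

\begin{proof}
Assertion (2) and the last sentence follow from Theorem \ref{T:criterion} and Lemma \ref{L:torsion}. For (1), let $N$ be the order of $[\kO_X]$ in $G_0(X)/R(X)$. The structure sheaf of the thickening has class $N[\kO_X]$, so (2) applies to it.
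\end{proof}

The same proof applies to any thickening whose structure sheaf has class $N[\kO_X]$. Examples are the square-zero extension by $\kO_X^{N-1}$ and, for an affine hypersurface $f=0$, the hypersurface $f^N=0$.

\begin{corollary}
A quasi-excellent scheme has a categorical resolution if it is a $\mathbb Q$-scheme or has dimension at most three.
\end{corollary}

\begin{proof}
Its integral closed subschemes have birational regular alterations, by Temkin \cite{Te} in the first case and by Cossart and Piltant \cite{CP} in the second.
\end{proof}

\begin{corollary}
Let $X$ be a nowhere dense closed subscheme of a smooth variety $P$ over a field of characteristic $p>0$. For $e\gg0$, the Frobenius neighbourhood defined by the $p^e$-th powers of the equations of $X$ has a categorical resolution.
\end{corollary}

\begin{proof}
The absolute Frobenius of $P$ is flat. Pull-back along it defines an endomorphism $\varphi$ of $G_0(X)$, viewed as the Grothendieck group of sheaves on $P$ supported on $X$. On the graded piece of codimension $i$ it acts by $p^i$, where $1\le i\le m=\dim P$. Hence $\prod_{i=1}^m(\varphi-p^i)=0$. The subgroup $H$ spanned by the classes $\varphi^j[\kO_X]$ is therefore finitely generated, and $\varphi^mH\subseteq pH$. By Lemma \ref{L:torsion}, $p^aH\subseteq R(X)$ for some $a$. Thus the class $\varphi^e[\kO_X]$ of the Frobenius neighbourhood lies in $R(X)$ for $e\ge ma$.
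\end{proof}

Finally, we compare Definition \ref{D:res} with the usual notions of regularity.

\begin{proposition}
Let $(\sC,E)$ be a categorical resolution of $X$.
\begin{enumerate}
\item The category $\sC$ is regular, that is, it has a strong generator.
\item If $X=\Spec R$, then $\sC\simeq\Perf(\Lambda)$ for a dg $R$-algebra $\Lambda$ with finitely generated total cohomology and an idempotent $e$ such that $e\Lambda e\simeq R$.
\item If $X$ is of finite type over a perfect field $k$, then $\sC$ is smooth over $k$. It is proper over $k$ if $X$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\Perf(Y_i)$ has a strong generator by Neeman \cite{N2}. The sum $G$ of these generators strongly generates $\sC$. For (2), take the endomorphism algebra of $G\oplus E$ and use Lemma \ref{L:corep}. In (3) the $Y_i$ are smooth. The bimodule of a functor with smooth source is perfect \cite[Lemma 2.8]{TV}, and gluing smooth categories along perfect bimodules preserves smoothness \cite[Section 4]{KL}. Properness follows from Lemma \ref{L:corep}.
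\end{proof}

\section{Arbitrary singularities and finite dimensional algebras}

In this section $k$ is a perfect field. We show that, up to a factor $\Aff^1$, a resolution by a finite dimensional algebra imposes no restriction on the singularities. In characteristic zero one could use \cite{E1,E2} in place of Sections 3 and 4.

\begin{theorem}\label{T:algebra}
Let $X$ be a projective $k$-scheme of dimension $n$. There is a projective scheme $W$, integral if $X$ is, with a closed subscheme $\PP^n\subset W$ whose complement is $X\times\Aff^1$, and with the following property. For some finite dimensional algebra $\Gamma$ of finite global dimension there are functors
$$
\Perf(W)\longrightarrow D^b(\mathsf{mod}\text{-}\Gamma)\longrightarrow D^b(W),
$$
the first fully faithful and the second a localization, whose composite is the inclusion.
\end{theorem}

\begin{proof}
Choose a finite surjection $X\to\PP^n$. Let $\kA$ be the direct image of $\kO_{X\times\PP^1}$ on $\PP^n\times\PP^1$, and put $H=\PP^n\times\{\infty\}$. Define $W$ as the relative spectrum of the subalgebra $\kA\times_{\kA|_H}\kO_H$ of $\kA$. Its projection to $\kO_H$ defines a closed subscheme $\PP^n\subset W$ with complement $X\times\Aff^1$.

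We use Lunts' theorem \cite[Theorem 6.3 and its proof]{Lu}. The category $D^b(W)$ has a generator, and its perfect bimodules form the category $D^b(W\times W)$. Representable bimodules correspond to the external products $G^*\boxtimes G'$, where $G^*$ is the Grothendieck dual. The diagonal bimodule corresponds to $\Delta_*\omega_W^\bullet$.

On $(X\times\Aff^1)^2$ the complex $\Delta_*\omega_W^\bullet$ is the cone of an endomorphism, namely multiplication by the difference of the two affine coordinates on a bounded coherent complex. So its class vanishes there. By the localization sequence, $[\Delta_*\omega_W^\bullet]$ comes from $G_0(\PP^n\times W)\oplus G_0(W\times\PP^n)$. By the projective bundle theorem, it is a combination of classes of external products. Thomason's theorem now shows that $\Delta_*\omega_W^\bullet$ is an iterated extension of external products.

Choose $G_1,\dots,G_m\in D^b(W)$, including a generator, so that all these products have the form $G_i^*\boxtimes G_j$. Let $\sE$ be the bounded derived category of finite dimensional bimodules over $k^m$. The derived endomorphism algebra $B$ of $\bigoplus G_i$ is an algebra in $\Ind\sE$. It is locally finite because $W$ is proper, and it is finite as a bimodule by construction. Apply Theorem \ref{T:cell} and Proposition \ref{P:glue} to $B^{\mathrm{op}}$, and tensor over $\sE$ with $\Perf(k^m)$. We get a localization $F\colon\sC\to D^b(W)$, where $\sC$ is proper and has a full exceptional collection.

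For $P\in\Perf(W)$ the functor $\mathsf{RHom}(P,F-)$ takes values in $\Perf(k)$. By Lemma \ref{L:corep} over $\Spec k$, it is corepresented by an object $LP$. As in Theorem \ref{T:criterion}, $LP$ is left orthogonal to $\ker(F)$, so $FLP\cong P$ and $L$ is fully faithful.

By a theorem of Orlov \cite[Theorem 5.8]{Or}, a proper dg category with a full exceptional collection embeds fully faithfully into the derived category of a tower of projective bundles over $k$. Such a tower has a tilting bundle: at each step one tensors the pull-back of the previous tilting bundle with the relative Beilinson collection of a sufficiently positive $\kO(1)$. Let $\Gamma$ be its endomorphism algebra. It has finite global dimension because the tower is smooth. The subcategory $\sC\subset D^b(\mathsf{mod}\text{-}\Gamma)$ is admissible. Composing $L$ with its inclusion, and its projection with $F$, gives the two functors.
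\end{proof}

\section{Concluding remarks}

\subsection{The role of the nilpotents}
Let $X$ be integral. Taking generic ranks in Theorem \ref{T:criterion} shows what a resolution of $X$ itself would imply. There would be a regular proper $X$-scheme $Y$ and a perfect complex on $Y$ with Euler characteristic one on the generic fibre. We cannot prove this for arbitrary arithmetic schemes, and it is the reason for the thickening in Theorem \ref{T:main}.

\subsection{Localization and completion}
If $X'\to X$ is a regular morphism and $\sC$ resolves $X$, then $\sC\otimes_{\Perf(X)}\Perf(X')$ resolves $X'$. Indeed, the schemes $Y_i\times_XX'$ are regular, and morphism complexes commute with base change. Hence a resolution of an excellent scheme also resolves all its local rings and their completions.

\subsection{Comparison with the Auslander sheaf}
For a reduced curve over a field, the sequence $0\to\kO_X\to\widetilde\kO\to\widetilde\kO/\kO_X\to0$ builds $\kO_X$ from the normalization and the singular points. These are the two ingredients of the Auslander sheaf of \cite{BD}. Theorem \ref{T:criterion} shows that any finite construction of the \emph{module} $\kO_X$ from regular schemes suffices, with no compatibility with multiplication. The price is that our resolution is neither explicit nor canonical, and it need not be an equivalence over the regular locus.

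\end{document}
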